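\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainth}[thm]{Main Theorem}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dist}{dist}
\def\eq{^{\mathrm{eq}}}
\def\MM{\mathfrak M}
\def\eps{\varepsilon}
\def\ind{\mathrel{\bot}}
\def\sep{\mathrel{\#}}

\begin{document}

\title{On minimal oligomorphic groups and monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22A05. Secondary 03C35, 03C45, 20B27, 22A15, 54H11}
\keywords{Minimal group, oligomorphic group, Roelcke compactification,
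congruence, simple theory, hyperimaginary}

\begin{abstract}
A topological group or monoid is \emph{minimal} if it has no strictly
coarser Hausdorff topology of the same kind. Dikranjan and Megrelishvili
asked which oligomorphic groups are minimal. Let $G$ be the automorphism
group of a countable $\omega$-categorical structure $M$, and let $E$ be the
monoid of elementary self-embeddings of $M$. Using the Roelcke
compactification of $G$, we prove that $E$ is always minimal, and that $G$
is minimal if and only if every non-trivial closed congruence on $E$ is
non-trivial on $G$. Both results extend to all Roelcke-precompact Polish
groups. When the theory of $M$ is simple, we find all coarser semigroup
topologies on $G$ and deduce that $G$ is minimal if and only if its image
is closed in every faithful action on an imaginary sort. We also show that
this test can fail for a theory without the strict order property.
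\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We consider two questions.

\begin{ques}[{D.~Dikranjan, M.~Megrelishvili \cite[Question 2.3]{DM}}]
\label{q:group}
Which oligomorphic groups are minimal?
\end{ques}

\begin{ques}[{cf.\ \cite{NGMP}}]\label{q:monoid}
For which $\omega$-categorical structures is the monoid of elementary
self-embeddings minimal?
\end{ques}

Let us explain the terms and recall what is known.

A \emph{semigroup topology} is a topology in which multiplication is jointly
continuous. No separation axiom is assumed unless it is mentioned, and
``coarser'' allows equality. A Hausdorff topological group (monoid) is
\emph{minimal} if it has no strictly coarser Hausdorff group (semigroup)
topology. A group is \emph{totally minimal} if all its Hausdorff quotient
groups are minimal. A \emph{congruence} on a monoid $E$ is an equivalence
relation which is preserved by left and right multiplication. It is
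\emph{closed} if it is a closed subset of $E^2$.

Let $M$ be a countably infinite set. All sets of self-maps carry the
topology of pointwise convergence. A closed subgroup $G$ of $\Sym(M)$ is
\emph{oligomorphic} if it has finitely many orbits on each $M^n$. These are
exactly the groups $\Aut(M)$, where $M$ is an $\omega$-categorical
structure. The closure $E$ of $G$ in $M^M$ is the monoid of elementary
self-embeddings of $M$. It is contained in the endomorphism monoid
$\End(M)$. The set $M\eq$ of \emph{imaginaries} is the disjoint union of the
quotients of the sets $M^n$ by $G$-invariant equivalence relations. By a
\emph{sort} we mean a union of finitely many $G$-orbits in $M\eq$. Up to
isomorphism, sorts are the discrete $G$-spaces with finitely many orbits.
For an invariant set $C\subset M\eq$, let $\tau_C$ be the topology on $G$ of
pointwise convergence on $C$.

The group $\Sym(M)$ is minimal \cite{Gau}, and so is the automorphism group
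of the countable atomless Boolean algebra \cite{Gam}. The group
$\Aut(\mathbb Q,<)$ is not minimal. Neither is the group of the random
bipartite graph, since it acts faithfully on one side of the graph; see
\cite{GN,NGMP}. Ben Yaacov and Tsankov \cite{BT} proved that $\Aut(M)$ is
totally minimal if $M$ is $\omega$-categorical and stable. The next class in
the model-theoretic hierarchy is that of \emph{simple} theories, in which
forking independence is symmetric. Ghadernezhad and de la Nuez Gonz\'alez
\cite{GN} proved minimality for transitive simple $\omega$-categorical
structures which are one-based and weakly eliminate imaginaries. They also
treated free amalgamation classes. With Marimon and Pinsker \cite{NGMP},
they described the coarser semigroup topologies when algebraic independence
has independent $3$-amalgamation. As for Question~\ref{q:monoid}, the monoid
$E$ was known to be minimal if $M$ has no algebraicity \cite{PS} and, more
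generally, if algebraic closure is modular \cite{NGMP}. Some of these
results also apply to structures that are not $\omega$-categorical.

Our main result answers Question~\ref{q:monoid} completely. For
Question~\ref{q:group} it gives a criterion valid for all oligomorphic
groups, and an explicit test valid for all simple theories.

\begin{mainth}\label{th:main}
Let $M$ be a countable $\omega$-categorical structure, $G=\Aut(M)$, and let
$E$ be the monoid of elementary self-embeddings of $M$.
\begin{enumerate}
\item The monoids $E$ and $\End(M)$ are minimal.
\item The group $G$ is minimal if and only if every closed congruence on
$E$ other than equality identifies two distinct elements of $G$.
\item Suppose that the theory of $M$ is simple. Then $G$ is minimal if and
only if its image in $\Sym(D)$ is closed for every sort $D$ on which $G$
acts faithfully. It is totally minimal if and only if its image in
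$\Sym(D)$ is closed for every sort $D$.
\end{enumerate}
\end{mainth}

In particular, the assumption of one-basedness can be dropped from the
theorem of \cite{GN}, and its conclusion can be strengthened to total
minimality (Corollary~\ref{c:gei}).

Parts (1) and (2) belong to a wider setting. Let $(X,d)$ be a complete
separable metric space with $d\le1$. A closed group $G$ of isometries of $X$
is \emph{approximately oligomorphic} if for all $n$ and $\eps>0$ some finite
union of $G$-orbits is $\eps$-dense in $X^n$. Up to isomorphism, these are
exactly the Roelcke-precompact Polish groups \cite[Section~2]{BT}.
Oligomorphic groups arise from the discrete metric. Let $\Lambda$ be the
monoid of all non-expanding self-maps of $X$, and let $E$ be the closure of
$G$ in $\Lambda$. This is the left completion of $G$.

\begin{thm}\label{th:monoid}
If $G$ is approximately oligomorphic, then every closed submonoid of
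$\Lambda$ containing $G$ is minimal.
\end{thm}

For a semigroup topology $\tau$ on $G$ coarser than the given one and for
$x,y\in E$, write $x\le_\tau y$ if $g_n^{-1}h_n\to1$ in $\tau$ whenever
$g_n,h_n\in G$, $g_n\to x$ and $h_n\to y$. A preorder on $E$ is
\emph{compatible} if it is preserved by left and right multiplication.

\begin{thm}\label{th:corr}
If $G$ is approximately oligomorphic, then $\tau\mapsto{\le_\tau}$ is an
order-reversing bijection from the set of coarser semigroup topologies on
$G$ onto the set of closed compatible preorders on $E$. Group topologies
correspond to congruences.
\end{thm}

Part (3) of the Main Theorem rests on the following classification.

\begin{thm}\label{th:simple}
If $M$ is $\omega$-categorical and its theory is simple, then every coarser
semigroup topology on $\Aut(M)$ is equal to $\tau_C$ for some invariant set
$C\subset M\eq$.
\end{thm}

Three sources of non-minimality are singled out in \cite{NGMP}:
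non-transitivity, intervals and metrics. The last one is found there outside
the $\omega$-categorical setting. We show that a phenomenon of the metric
kind also occurs inside it. Thus simplicity cannot be replaced by the
absence of the strict order property.

\begin{thm}\label{th:example}
There is a transitive $\omega$-categorical structure $M$ without the strict
order property such that the image of $G=\Aut(M)$ in $\Sym(D)$ is closed for
every sort $D$, but $G$ has a coarser Hausdorff group topology with no
proper open subgroups. In particular, $G$ is not minimal.
\end{thm}

For arbitrary theories we do not know how to turn the criterion (2) into a
test as explicit as (3). The first open case is the following.

\begin{problem}
Does Theorem~\ref{th:simple} hold for $\mathrm{NSOP}_1$ theories?
\end{problem}

The method is taken from Uspenskij's proof that the isometry group of the
Urysohn sphere is minimal \cite[Sections 6--8]{Usp}. He regards a point of
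the Roelcke compactification $\Theta$ as a relative position of two copies
of the space, and studies a coarser topology through its kernel
$S\subset\Theta$. The kernel is invariant under conjugation. It is closed
under products, because an amalgam of two relative positions can be
approximated by products of group elements. Its greatest idempotent
consists of two copies of the space glued along an invariant subset.

In our setting $\Theta$ has neither a multiplication nor an order. However,
the approximation argument applies to \emph{every} amalgam, and this leads
to Theorems~\ref{th:monoid} and~\ref{th:corr}. In Theorem~\ref{th:simple}
the set $C$ is the set along which the copies are glued, and canonical bases
take over the role of the greatest idempotent. The description of $\Theta$
by pairs of elements of $E$ is due to Ben Yaacov and Tsankov \cite{BT}. For
related work see \cite{BP}, where compactness modulo $G$ is applied to
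clones, and \cite{BK}, where continuous homomorphisms are matched with
interpretations.

Theorem~\ref{th:monoid} is proved in Section~\ref{s:roelcke},
Theorem~\ref{th:corr} in Section~\ref{s:corr}, Theorem~\ref{th:simple} in
Section~\ref{s:simple} and Theorem~\ref{th:example} in
Section~\ref{s:example}.

\section{The Roelcke compactification and minimal monoids}\label{s:roelcke}

In this section and the next, $G$ is an approximately oligomorphic group of
isometries of $X$. Fix a dense sequence $(\xi_n)$ in $X$, and put
$$
\rho(s,t)=\sum_{n\ge1}2^{-n}d(s\xi_n,t\xi_n)\qquad(s,t\in\Lambda).
$$
This is a complete metric on $\Lambda$ which induces the topology of
pointwise convergence. Multiplication in $\Lambda$ is jointly continuous,
and $\rho(us,ut)=\rho(s,t)$ for $u\in E$. Give $\Lambda^k$ the maximum
metric, also denoted by $\rho$, and let $G$ act on $\Lambda^k$ by left
multiplication. Define a pseudometric on $\Lambda^k$ by
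$$
\rho_G(z,w)=\inf\{\rho(gz,w):g\in G\}.
$$

\begin{lemma}\label{l:compact}
The pseudometric spaces $(\Lambda^k,\rho_G)$ and $(E^k,\rho_G)$ are compact.
Hence every net in $\Lambda^k$ has a subnet $(z_i)$ such that $(g_iz_i)$
converges in $\Lambda^k$ for suitable $g_i\in G$. The same holds for $E^k$,
and for sequences and subsequences.
\end{lemma}

\begin{proof}
Up to an error $2^{-n}$, the distance $\rho$ depends only on the values at
$\xi_1,\dots,\xi_n$. Since $X^{nk}$ is totally bounded modulo $G$, both
spaces are totally bounded. If $\rho_G(z_n,z_{n+1})<2^{-n}$ for all $n$,
then we can successively translate the points $z_n$ so that
$\rho(z_n,z_{n+1})<2^{-n}$. The translated sequence converges. Thus both
spaces are complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:monoid}]
Let $P\supset G$ be a closed submonoid of $\Lambda$, and let $\tau$ be a
coarser Hausdorff semigroup topology on $P$. Suppose that a net $(s_i)$ in
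$P$ converges to $f\in P$ in $\tau$. It suffices to find a subnet which
converges to $f$ pointwise.

Apply Lemma~\ref{l:compact} to the pairs $(1,s_i)$. After passing to a
subnet, we get $g_i\in G$ and $u,y\in P$ such that $g_i\to u$ and
$g_is_i\to y$ pointwise, and hence in $\tau$. Since multiplication is
jointly $\tau$-continuous, we also have $g_is_i\to uf$ in $\tau$. Therefore
$y=uf$, and
$$
\rho(s_i,f)=\rho(g_is_i,g_if)\longrightarrow\rho(y,uf)=0.\qedhere
$$
\end{proof}

Part (1) of the Main Theorem is the case where $X=M$ is discrete.

Let $\Theta$ be the compact metric space associated with $(E^2,\rho_G)$, and
let $[x,y]\in\Theta$ be the class of $(x,y)$. Since $G$ is dense in $E$, we
have
\begin{equation}\label{e:cancel}
[ux,uy]=[x,y]\qquad(u,x,y\in E).
\end{equation}
We identify $g\in G$ with $[1,g]$. Then $[g,h]=g^{-1}h$ for $g,h\in G$, so
$G$ is dense in $\Theta$. The space $\Theta$ is the Roelcke compactification
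of $G$ \cite{BT}. We need only the following part of this assertion.

\begin{lemma}\label{l:roelcke}
For every neighbourhood $W$ of $1$ in $G$ there is $\delta>0$ such that
$g\in WhW$ whenever $g,h\in G$ are at distance less than $\delta$ in
$\Theta$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $W$ contains every $k\in G$ with $\rho(1,k)<\delta$.
By assumption there is $k\in G$ with $\rho(k,1)<\delta$ and
$\rho(kh,g)<\delta$. Then $k$ and $t=(kh)^{-1}g$ lie in $W$, and $g=kht$.
\end{proof}

\section{Proof of Theorem~\ref{th:corr}}\label{s:corr}

Let $\tau$ be a coarser semigroup topology on $G$. Its \emph{kernel}
$S_\tau$ is the intersection of the closures in $\Theta$ of all
$\tau$-neighbourhoods of $1$.

\begin{lemma}\label{l:kernel}
A net $(g_i)$ in $G$ converges to $1$ in $\tau$ if and only if
$\dist(g_i,S_\tau)\to0$.
\end{lemma}

\begin{proof}
If $g_i\to1$ in $\tau$, then all cluster points of the net in the compact
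space $\Theta$ lie in $S_\tau$, so $\dist(g_i,S_\tau)\to0$. Conversely, let
$V$ and $W$ be $\tau$-neighbourhoods of $1$ with $W^3\subset V$. Take
$\delta$ for $W$ from Lemma~\ref{l:roelcke}. If $\dist(g,S_\tau)<\delta$,
then $g$ is at distance less than $\delta$ from some $h\in W$. Hence
$g\in WhW\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corr}]
If $g_n\to x$ and $h_n\to y$, then $g_n^{-1}h_n\to[x,y]$ in $\Theta$. By
Lemma~\ref{l:kernel}, the following are therefore equivalent:
$x\le_\tau y$; $[x,y]\in S_\tau$; $g_n^{-1}h_n\to1$ in $\tau$ for one pair
of such sequences.

It follows that $\le_\tau$ is closed, reflexive and transitive, and that it
is symmetric if $\tau$ is a group topology. It is preserved by left
multiplication, by \eqref{e:cancel}. It is preserved by right multiplication
by elements of $G$, since conjugations are $\tau$-continuous. Being closed,
it is then preserved by right multiplication by elements of $E$. The
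preorder determines $S_\tau$, and $S_\tau$ determines $\tau$ by
Lemma~\ref{l:kernel}. More precisely, $\tau$ is coarser than $\sigma$ if and
only if $S_\tau\supset S_\sigma$.

Now let $\le$ be any closed compatible preorder, and put
$S=\{[x,y]:x\le y\}$. If $[x,y]$ is in the closure of $S$, then there are
$x_n\le y_n$ and $g_n\in G$ with $(g_nx_n,g_ny_n)\to(x,y)$, and so $x\le y$.
Thus $S$ is closed, and $[x,y]\in S$ if and only if $x\le y$. Call a
sequence $(g_n)$ in $G$ \emph{null} if $\dist(g_n,S)\to0$.

Let $(g_n)$ and $(h_n)$ be null, and let $k\in G$. By
Lemma~\ref{l:compact}, every subsequence has a further subsequence along
which suitable translates of the triples $(1,g_n,g_nh_n)$ converge to some
$(x,y,z)\in E^3$. Along it, $g_n\to[x,y]$ and $h_n\to[y,z]$, whence
$x\le y\le z$. Consequently,
$$
g_nh_n\to[x,z]\in S,\qquad k^{-1}g_nk\to[xk,yk]\in S,\qquad
g_n^{-1}\to[y,x].
$$
So $(g_nh_n)$ and $(k^{-1}g_nk)$ are null. If $\le$ is symmetric, then
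$(g_n^{-1})$ is also null.

Put $V_\eps=\{g\in G:\dist(g,S)<\eps\}$. These sets are open in $G$ and
contain $1$. By the preceding paragraph, for all $\eps>0$ and $k\in G$ there
is $\delta>0$ with $V_\delta V_\delta\subset V_\eps$ and
$k^{-1}V_\delta k\subset V_\eps$. In the symmetric case we can also have
$V_\delta^{-1}\subset V_\eps$. Hence the sets $V_\eps$ form a neighbourhood
base at $1$ for a coarser semigroup topology $\tau$, which is a group
topology in the symmetric case. Since $G$ is dense in $\Theta$, we have
$S_\tau=S$. Thus $\le_\tau$ coincides with $\le$.
\end{proof}

The given topology of $G$ corresponds to equality. If a group topology
$\tau$ corresponds to a congruence $\sim$, then the $\tau$-closure of
$\{1\}$ is $\{g\in G:1\sim g\}$. So $\tau$ is Hausdorff exactly when $\sim$
is trivial on $G$. We obtain part (2) of the Main Theorem in the following
form.

\begin{corol}\label{c:criterion}
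A Roelcke-precompact Polish group $G$ is minimal if and only if every closed
congruence on its left completion, other than equality, identifies two
distinct elements of $G$.\qed
\end{corol}

\section{Hyperimaginaries}\label{s:hyper}

Let $M$ be $\omega$-categorical, and let $\MM\succ M$ be a monster model.
Algebraic closure $\acl$ is taken in $\MM\eq$. A \emph{hyperimaginary} is
the class of a possibly infinite tuple under an equivalence relation which
is type-definable without parameters. We write $h\in\dcl(A)$ if
$\Aut(\MM/A)$ fixes the hyperimaginary $h$, and $h\in\bdd(A)$ if the orbit
of $h$ under this group is small. Two tuples are conjugate over $h$ if and
only if all their corresponding finite subtuples are. See \cite{Cas} for
these notions.

We write $h\ind_Ah'$ for forking independence, and we use the following
published results.

\begin{fact}\label{f:simple}
Suppose that the theory of $M$ is simple.
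\begin{enumerate}
\item \textup{(\cite{HKP,Cas})} Independence of hyperimaginaries is
symmetric, monotone and transitive, and has finite character. In
particular, $hB\ind_Ah'$ implies $h\ind_{AB}h'$. If $h\ind_Ah$, then
$h\in\bdd(A)$. Every tuple starts a \emph{Morley sequence} over $A$, that
is, an infinite $A$-independent and $A$-indiscernible sequence.
\item \textup{(\cite{HKP,Cas})} If $(h_i)_{i<\omega}$ is a Morley sequence
of hyperimaginaries over $A$, then there is a hyperimaginary
$c\in\bdd(A)\cap\dcl(h_0,h_1,\dots)$ with $h_0\ind_cA$. One takes for $c$
the canonical base of the Lascar strong type of $h_0$ over $A$.
\item \textup{(\cite{Kim})} In a small simple theory, and so in ours, Lascar
strong types coincide with strong types over every set $A$ of imaginaries.
Equivalently, $\bdd(A)\subset\dcl(\acl(A))$.
\item \textup{(\cite{Sh})} The theory is $\mathrm{NSOP}_3$: if a formula
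$\varphi(v,w)$ holds for all pairs $(x_i,x_j)$, $i<j<\omega$, of some
sequence, then there are $w_0,w_1,w_2$ satisfying
$\varphi(w_0,w_1)\wedge\varphi(w_1,w_2)\wedge\varphi(w_2,w_0)$. By
compactness the same holds for partial types.
\end{enumerate}
\end{fact}

The next two lemmas are standard in substance (compare \cite{BPW}) and do
not need simplicity.

\begin{lemma}\label{l:codes}
Let $h\in\dcl(r)$, where $r$ is a possibly infinite tuple of imaginaries.
Suppose that the $\Aut(\MM/h)$-orbit of each finite subtuple of $r$ is a
definable set. Then $h$ is interdefinable with the set of codes of these
orbits.
\end{lemma}

\begin{proof}
The codes are fixed by $\Aut(\MM/h)$. Suppose that an automorphism $\sigma$
fixes all of them. Then each finite subtuple of $\sigma r$ is conjugate over
$h$ to the corresponding subtuple of $r$. Hence $\sigma'\sigma r=r$ for some
$\sigma'\in\Aut(\MM/h)$. So $\sigma'\sigma$ fixes $h$, and therefore
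$\sigma$ fixes $h$.
\end{proof}

\begin{lemma}\label{l:bounded}
If $a$ is a finite tuple, then every $c\in\bdd(a)$ is interdefinable with a
subset of $\acl(a)$.
\end{lemma}

\begin{proof}
Call two $n$-tuples equivalent if they are conjugate over each
$c'\in\Aut(\MM/a)c$. This equivalence relation is invariant over $a$ and has
boundedly many classes. By $\omega$-categoricity it is definable over $a$,
so it has finitely many classes. Every $\Aut(\MM/c)$-orbit of $n$-tuples is
a union of classes. Hence it is definable and its code lies in $\acl(a)$.
Apply Lemma~\ref{l:codes} to a representative $r$ of $c$.
\end{proof}

\section{Proof of Theorem~\ref{th:simple}}\label{s:simple}

Let $M$ be $\omega$-categorical with a simple theory, and let $G=\Aut(M)$.
Let $\Omega$ be the set of elementary embeddings $M\to\MM$, viewed as tuples
indexed by $M$. It is the set of realizations of the type of the inclusion
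$\iota:M\to\MM$. Elementary embeddings extend canonically to $M\eq$.

Countably many elements of $\Omega$ always have their ranges in one
countable model, and this model is isomorphic to $M$. Two pairs from $E$
have the same class in $\Theta$ if and only if they have the same type. It
follows that $[x,y]\mapsto\tp(x,y)$ is a continuous bijection, hence a
homeomorphism, from $\Theta$ onto the space of types of pairs from $\Omega$.

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Let $\tau$ be a coarser semigroup topology on $G$. For $x,y\in\Omega$ write
$x\le y$ if $\tp(x,y)\in S_\tau$. This relation is type-definable without
parameters and extends $\le_\tau$. By Theorem~\ref{th:corr} and the remarks
above, it is a preorder, and $x\le y$ implies $xu\le yu$ for all $u\in E$.

\smallskip
\emph{Claim 1.} The relation $\le$ is symmetric.
\smallskip

Suppose that $x\le y$ and $y\not\le x$. By compactness, some formula
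$\varphi$ implied by $\le$ has the property that no $z$ satisfies both
$y\le z$ and $\varphi(z,x)$. Choose $x_0,x_1,\dots$ with
$\tp(x_i,x_{i+1})=\tp(x,y)$. For $i<j$ we have $x_i\le x_j$ and
$x_{i+1}\le x_j$, and so $\neg\varphi(x_j,x_i)$.
Fact~\ref{f:simple}(4) gives $w_0\le w_1\le w_2\le w_0$ with
$\neg\varphi(w_1,w_0)$. This contradicts $w_1\le w_0$.

\smallskip
From now on we write $\sim$ for $\le$. Let $e_x$ be the class of
$x\in\Omega$, which is a hyperimaginary, and let $e=e_\iota$. Put
$$
C=\{b\in M\eq: xb=yb\text{ whenever }x\sim y\}.
$$
This set is $G$-invariant, because $x\sim y$ implies $xg\sim yg$ for
$g\in G$.

\smallskip
\emph{Claim 2.} If $x(M)\subset y(M)$, then $e_x\in\dcl(e_y)$.
\smallskip

We have $x=yu$ for some $u\in E$. If an automorphism $\sigma$ fixes $e_y$,
then $\sigma y\sim y$, and so $\sigma x=\sigma yu\sim yu=x$.

\smallskip
\emph{Claim 3.} We have $C\subset\dcl(e)$. If $M\subset y(M)$, then
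$M\eq\cap\dcl(e_y)\subset C$.
\smallskip

Since $\Aut(\MM)$ is transitive on $\Omega$, for $y\in\Omega$ and
$b\in M\eq$ the conditions $b\in C$ and $yb\in\dcl(e_y)$ are equivalent.
This gives the first assertion. Let $M\subset y(M)$ and
$b'\in M\eq\cap\dcl(e_y)$. Then $b'=yb$ for some $b\in M\eq$, and $b\in C$.
The elements $b$ and $b'$ have the same type, so they lie in one $G$-orbit.
Hence $b'\in C$.

\smallskip
\emph{Claim 4.} For every finite tuple $a$ from $M$ we have $e\ind_Ca$.
\smallskip

Let $(x_i)_{i<\omega}$ be a Morley sequence over $a$ with $x_0=\iota$. Then
$(e_{x_i})$ is a Morley sequence over $a$ which starts with $e$. By
Fact~\ref{f:simple}(2), there is
$$
c\in\bdd(a)\cap\dcl(e_{x_0},e_{x_1},\dots)\quad\text{with}\quad e\ind_ca.
$$
Choose $y\in\Omega$ whose range contains all the models $x_i(M)$. Claim~2
shows that $c\in\dcl(e_y)$. By Lemma~\ref{l:bounded}, $c$ is interdefinable
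with a subset of $\acl(a)\subset M\eq$. By Claim~3 this subset lies in $C$,
so $c\in\dcl(C)$. Since $C\subset\dcl(e)$, we have $eC\ind_ca$, and
therefore $e\ind_Ca$.

\smallskip
\emph{Claim 5.} We have $e\in\dcl(C)$.
\smallskip

Claim~4 and finite character give $e\ind_CM$. As $e\in\dcl(M)$, it follows
that $e\in\bdd(C)$. By Fact~\ref{f:simple}(3), $e\in\dcl(r)$, where $r$
enumerates $\acl(C)$. Every finite subtuple of $r$ has a finite orbit over
$C$, and hence over $e$. By Lemma~\ref{l:codes}, $e$ is interdefinable with
a set of imaginaries. These lie in $\dcl(e)\subset\dcl(M)$, hence in $M\eq$,
and hence in $C$ by Claim~3.

\smallskip
We now show that $x\sim y$ if and only if $x$ and $y$ agree on $C$. One
implication is the definition of $C$. For the other, we may assume that
$x=\iota$ and $y=\sigma\iota$, where $\sigma\in\Aut(\MM)$ fixes $C$
pointwise. Then $\sigma e=e$ by Claim~5, which means that $y\sim x$.

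Agreement on $C$ is also the congruence that corresponds to $\tau_C$. By
Theorem~\ref{th:corr}, $\tau=\tau_C$.
\end{proof}

To deduce the test for minimality we must pass from $C$ to a single sort.
Let $G_a$ be the stabilizer of a tuple $a$, and let $G_F$ be the pointwise
stabilizer of a set $F$.

\begin{lemma}\label{l:chain}
Let $K_1\supset K_2\supset\cdots$ be closed normal subgroups of an
oligomorphic group $G$, and let $K=\bigcap K_j$. For every $n$, the groups
$K_j$ and $K$ have the same orbits on $M^n$ for all large $j$.
\end{lemma}

\begin{proof}
The orbit relation of $K_j$ on $M^n$ is $G$-invariant, and there are only
finitely many such relations. So it is eventually equal to some relation
$\equiv_n$. Let $a\equiv_nb$ and $m\in M$. Taking $j$ large and $h\in K_j$
with $ha=b$, we get $(a,m)\equiv_{n+1}(b,hm)$. The relations are symmetric,
so a back-and-forth construction yields a permutation $g$ such that $ga=b$
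and every finite tuple is equivalent to its image under $g$. Then $g$ lies
in the closure of each $K_j$, that is, $g\in K$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{th:main}(3)]
For an invariant set $C\subset M\eq$ let $K_C$ be the kernel of the action
of $G$ on $C$. Let $D$ be a sort. The group $G/K_D$ is Polish, and a Polish
subgroup of $\Sym(D)$ is closed. Together with the open mapping theorem,
this shows that the image of $G$ in $\Sym(D)$ is closed if and only if
$G/K_D\to\Sym(D)$ is a topological embedding. So both conditions are
necessary.

For sufficiency, let $\tau$ be a coarser group topology. By
Theorem~\ref{th:simple}, $\tau=\tau_C$ for some $C$. Write $C$ as the union
of an increasing sequence of sorts $D_j$.

Suppose that the image of $G$ is closed for every faithful sort, and that
$\tau$ is Hausdorff. Then $K_C=\{1\}$, so Lemma~\ref{l:chain} with $n=1$
shows that some $D_j$ is faithful. Then $\tau_{D_j}$ is the original
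topology, and hence so is $\tau$. Thus $G$ is minimal.

Suppose that the image of $G$ is closed for every sort. For a finite tuple
$a$, Lemma~\ref{l:chain} gives $K_CG_a=K_{D_j}G_a$ for large $j$. This
subgroup is open in $\tau_{D_j}$, and hence in $\tau$. So $\tau$ induces the
quotient topology on $G/K_C$. Every coarser Hausdorff group topology on a
Hausdorff quotient of $G$ arises from such a $\tau$. Thus $G$ is totally
minimal.
\end{proof}

A structure has \emph{geometric elimination of imaginaries} if every
imaginary is interalgebraic with a finite real tuple. Weak elimination of
imaginaries implies this property. The next lemma does not need simplicity.

\begin{lemma}\label{l:gei}
If $M$ is $\omega$-categorical and transitive and has geometric elimination
of imaginaries, then the image of $G$ in $\Sym(D)$ is closed for every sort
$D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is infinite. Then some element of $D$ is
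interalgebraic with a non-empty real tuple. By transitivity, every $m\in M$
is algebraic over an element of $D$. Let $g_n\in G$ converge on $D$ to a
permutation $\sigma$. If $m\in\acl(b)$ with $b\in D$, then $g_nm$ eventually
lies in the finite set $M\cap\acl(\sigma b)$. Similarly, $g_n^{-1}m$ takes
finitely many values. Hence a subsequence of $(g_n)$ converges in $G$, and
its limit induces $\sigma$.
\end{proof}

\begin{corol}\label{c:gei}
The automorphism group of a transitive $\omega$-categorical structure with a
simple theory and geometric elimination of imaginaries is totally
minimal.\qed
\end{corol}

\section{Proof of Theorem~\ref{th:example}}\label{s:example}

We construct $M$ as an existentially closed structure which omits a family
of cycles. This technique goes back to Cherlin, Shelah and Shi \cite{CSS}.
The idea of adding successive roots of a graph relation comes from Casanovas
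and Wagner \cite{CW}. Here we place successive roots on longer and longer
tuples, so that the structure remains $\omega$-categorical.

For a set $A$ let $A^{(n)}$ be the set of injective $n$-tuples from $A$. A
\emph{system} is a set $A$ with a symmetric binary relation $\#$ and
relations $I_n\subset A^{(n)}\times A^{(n+1)}$, $n\ge1$. We view it as a
graph. The vertices of \emph{level} $n$ are the elements of $A^{(n)}$, and
the edges are given by $\#$ and the relations $I_n$. If $(a,c)\in I_n$, we
call $c$ an \emph{upper neighbour} of $a$. A walk thus consists of steps up,
steps down and $\#$-steps.

Define \emph{short} walks inductively. A walk of length zero is short. A
step up, followed by two short walks and then by a step down, is a short
walk. A short walk begins and ends at the same level, and stays above this
level in between. Write $aRb$ if there is a short walk from $a$ to $b$. The
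relation $R$ is reflexive and symmetric, and
\begin{equation}\label{e:root}
cRc''\text{ and }c''Rc'\ \Longrightarrow\ aRa'
\end{equation}
whenever $c$ and $c'$ are upper neighbours of $a$ and $a'$, respectively.

A \emph{bad circuit} is a closed walk formed by a short walk starting at
level $1$ and one $\#$-step. A system is \emph{good} if it has no bad
circuits. In particular, $\#$ is then irreflexive.

Fix $k\ge1$. An \emph{excursion} is a walk which starts at level $k$ with a
step up and stops at its first return to level $k$. A walk with both ends at
levels $\le k$ is \emph{$k$-regular} if all its excursions are short. Its
\emph{trace} is the word which records each excursion by the letter $*$, and
each of the other steps by $\uparrow$, $\downarrow$ or $\#$. Induction on
short walks shows that a bad circuit is $k$-regular and that its trace has
at most $\ell(k)=3\cdot2^k$ letters. It also shows that a $k$-regular closed
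walk with the same trace as a bad circuit is again a bad circuit.

Let $F$ be a $k$-element subset of a system $A$. The \emph{pattern} of $F$
in $A$ is the set of triples $(a,b,w)$, where $a,b$ are injective tuples
from $F$, the word $w$ has at most $\ell(k)$ letters, and $A$ contains a
$k$-regular walk from $a$ to $b$ with trace $w$. Patterns of injective
tuples are compared by means of their enumerations. The pattern determines
the induced system on $F$, and for each $k$ there are finitely many
patterns.

Below, a union of systems carries no relations other than those of its
pieces.

\begin{lemma}\label{l:amalgam}
Let $A$ and $B$ be good systems which induce the same system on the finite
set $F=A\cap B$. If the pattern of $F$ in $A$ is contained in its pattern in
$B$, then $A\cup B$ is good.
\end{lemma}

\begin{proof}
A bad circuit in $A\cup B$ would have to use both pieces. It can pass from
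one piece to the other only at a tuple from $F$, which has level at most
$k=|F|$. So it splits into $k$-regular walks between tuples from $F$, each
contained in one piece. Replace those in $A$ by walks in $B$ with the same
ends and traces. The result is a bad circuit in $B$, a contradiction.
\end{proof}

Good systems form a universal class in a countable language. Let $M$ be a
countable existentially closed good system, and let $G=\Aut(M)$.

\begin{lemma}\label{l:ec}
Let $M^*\supset M$ be a good system, let $j_1,\dots,j_r:M\to M^*$ be
embeddings, and let $F\subset M^*$ be finite. Then there is an embedding
$\varphi:F\to M$ which fixes $F\cap M$ and has the following property: if
$j_ia$ is an injective tuple from $F$, then $a$ and $\varphi j_ia$ have the
same pattern in $M$.
\end{lemma}

\begin{proof}
Each triple in a pattern is witnessed by an existential formula. So
existential closedness gives an embedding $\varphi$ for which the pattern of
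$b=\varphi j_ia$ contains that of $a$. To obtain equality, glue a new copy
of $M$ to $M$ by identifying the copy of $b$ with $a$. The union is good by
Lemma~\ref{l:amalgam}, and in it the pattern of $a$ contains that of $b$. By
existential closedness this already holds in $M$.
\end{proof}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Tuples with the same pattern lie in the same $G$-orbit. Hence $G$ is
oligomorphic.
\item For finite $F,F'\subset M$ there is $h\in G_{F'}$ with
$F\cap hF=F\cap F'$.
\item $G$ is transitive on $M$.
\item Every vertex has an upper neighbour disjoint from any given finite
set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a$ and $b$ have the same pattern, and let $m\in M$ lie outside $a$.
Glue a copy of $M$ to $M$ by identifying the copy of $a$ with $b$.
Lemmas~\ref{l:amalgam} and~\ref{l:ec} give $m'\in M$ such that $(a,m)$ and
$(b,m')$ have the same pattern. Now go back and forth.

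(2) Glue a copy of $M$ to $M$ along $F'$. Apply Lemma~\ref{l:ec} to the
union of $F\cup F'$ and its copy, and use (1).

(3) Given $a,b\in M$, glue a copy of $M$ to $M$ by identifying the copy of
$b$ with $a$. A bad circuit using both pieces would visit $a$ twice. It
visits level $1$ only at the ends of its $\#$-step, so we would have
$a\sep a$. Thus the union is good, and Lemma~\ref{l:ec} and (1) apply.

(4) Attach to the vertex $a$ an upper neighbour $c$ made of new points. A
bad circuit can meet $c$ only in a detour $a,c,a$, and deleting such detours
leaves a bad circuit in $M$. So the extension is good, and existential
closedness applies.
\end{proof}

\begin{lemma}\label{l:path}
Let $F\subset M$ be finite, and suppose that $h\in G$ fixes $F_0=F\cap hF$
pointwise. Then $G_{F_0}=(G_FhG_F)^L$ for some $L\ge1$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. We may assume that $F$ is non-empty. Let
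$a$ enumerate $F$, and let $k=|F|$, $L=\ell(k)+1$ and $g\in G_{F_0}$. Take
copies $M_1,\dots,M_L$ of $M$, and let $(b_i,c_i)$ be the copy of $(a,ha)$
in $M_i$. Form $M^*$ from $M,M_1,\dots,M_L$ by the identifications
$$
a=b_1,\quad c_1=b_2,\quad\dots,\quad c_{L-1}=b_L,\quad c_L=ga.
$$
The tuples $b_i$ and $c_i$ overlap only in the copy of $F_0$, which $h$ and
$g$ fix pointwise. Therefore each piece embeds in $M^*$, and two different
pieces have at most $k$ common points.

Suppose that $M^*$ has a bad circuit. Each of its excursions above level $k$
lies in a single piece, so the circuit is covered by at most $\ell(k)$
pieces. Thus it lies in the union of $M$ and the $M_i$, $i\ne j$, for some
$j$. This union is obtained from $M$ by attaching $M_1,\dots,M_{j-1}$ and
then $M_L,\dots,M_{j+1}$, one at a time. Each is attached along a copy of
$a$ or $ha$, whose pattern in the union built so far contains the pattern of
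$a$ in $M$. By Lemma~\ref{l:amalgam} the union is good, a contradiction.

So $M^*$ is good. Lemmas~\ref{l:ec} and~\ref{l:basic}(1) give
$g_0=1,g_1,\dots,g_L=g$ in $G$ such that every pair $(g_{i-1}a,g_ia)$ lies
in the orbit of $(a,ha)$. This means that $g_{i-1}^{-1}g_i\in G_FhG_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
By Lemma~\ref{l:basic}, $M$ is $\omega$-categorical and transitive.

\smallskip
\emph{Claim 1.} $M$ does not have the strict order property.
\smallskip

Otherwise some strict partial order $<$ on tuples, definable without
parameters, has an infinite indiscernible chain. Two terms of this chain
overlap only in its constant coordinates. So there are a tuple $a$ and
$h\in G$ such that $a<ha$ and $h$ fixes $F\cap hF$ pointwise, where $F$ is
the set of entries of $a$. The set $\{g\in G:a<ga\}$ is a semigroup
containing $G_FhG_F$. By Lemma~\ref{l:path} it contains $1$, which is
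absurd.

\smallskip
\emph{Claim 2.} The image of $G$ in $\Sym(D)$ is closed for every sort $D$.
\smallskip

Let $H$ be the stabilizer of an imaginary, and let $F$ be a finite set of
least size with $G_F\subset H$. If $t\in H$ and $F'=tF$, then
$G_{F'}\subset H$. Choose $h\in G_{F'}$ as in Lemma~\ref{l:basic}(2).
Lemma~\ref{l:path} gives $G_{F\cap F'}\subset H$, so $F'=F$. Thus $H$
preserves $F$, and the imaginary is interalgebraic with $F$. Now apply
Lemma~\ref{l:gei}.

\smallskip
For a vertex $a$ put $V_a=\{g\in G:aR\,ga\}$. Then $G_a\subset V_a=V_a^{-1}$
and $gV_ag^{-1}=V_{ga}$. If $c$ is an upper neighbour of $a$, then
$V_cV_c\subset V_a$ by \eqref{e:root}. Hence the finite intersections of the
sets $V_a$ form a neighbourhood base at $1$ for a coarser group topology
$\tau$.

\smallskip
\emph{Claim 3.} The topology $\tau$ has no proper open subgroups.
\smallskip

Let $W=V_{a_1}\cap\dots\cap V_{a_n}$, and let $F$ be the set of entries of
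the $a_i$. Choose upper neighbours $c_i$ of $a_i$ disjoint from $F$. By
Lemma~\ref{l:basic}(2), some $h\in G$ fixes all the $c_i$ and satisfies
$F\cap hF=\emptyset$. The walks $a_i,c_i,ha_i$ are short, so $h\in W$. Also
$G_F\subset W$. By Lemma~\ref{l:path}, $W$ generates $G$.

\smallskip
\emph{Claim 4.} The topology $\tau$ is Hausdorff.
\smallskip

Let $g\in G$ and $a\in M$ with $ga\ne a$. Add to $M$ a new point $m$ and a
pair $c$ of further new points. Make $c$ an upper neighbour of $a$ and of
$m$, and put $m\sep ga$. A short walk from level $1$ which meets $c$ or $m$
has both ends in $\{a,m\}$, and these ends are not $\#$-related. So the
extension is good, and such $m$ and $c$ exist in $M$. If $g\in V_c$, then
$mR\,ga$ by \eqref{e:root}, which contradicts $m\sep ga$. Thus
$g\notin V_c$.

\smallskip
The original topology has proper open subgroups, so $\tau$ is strictly
coarser. Hence $G$ is not minimal.
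\end{proof}

\section{Remarks}\label{s:rem}

1. The two basic non-minimal groups illustrate Corollary~\ref{c:criterion}.
For the random bipartite graph, the relevant congruence is agreement on one
side. For $(\mathbb Q,<)$, put $x\sim y$ if $xp<yq$ and $yp<xq$ whenever
$p<q$. This is a closed congruence, transitive because the order is dense.
It is trivial on automorphisms. It identifies the two natural embeddings of
$\mathbb Q$ into a copy of the lexicographic product
$\mathbb Q\times\{0,1\}$ inside $\mathbb Q$.

\smallskip
2. Minimality places no restriction on the structures that can be
interpreted in $M$: \emph{every oligomorphic group $G$ is a retract of a
minimal oligomorphic group}. The corresponding result for non-archimedean
groups is due to Megrelishvili and Shlossberg \cite{MS}.

Indeed, let $K=(\mathbb Z/2)^M$, and let $H=K\rtimes G$ act on
$M\times\mathbb Z/2$. This group is oligomorphic. Its left completion
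consists of the maps $(m,i)\mapsto(um,\,i+k(m))$ with $u\in E$ and $k\in K$.
Let $\sim$ be a closed congruence which is trivial on $H$, and let
$x\sim y$, where $x$ and $y$ lie over $u,v\in E$. For every $k\in K$ we have
$$
x\,(k\circ u)=kx\sim ky=y\,(k\circ v)\sim x\,(k\circ v).
$$
By \eqref{e:cancel}, $k\circ u\sim k\circ v$, so $k\circ u=k\circ v$. As $k$
is arbitrary, $u=v$. Then $y=xk$ for some $k\in K$, and \eqref{e:cancel}
gives $1\sim k$. Hence $x=y$, and $H$ is minimal by
Corollary~\ref{c:criterion}.

\smallskip
3. The proof of Theorem~\ref{th:simple} does not assume that the theory
eliminates hyperimaginaries, and it does not show that it does. It
eliminates only the hyperimaginary $e$. The decisive point is Claim~2 in
Section~\ref{s:simple}, which comes from the invariance of the kernel under
conjugation. It allows a single countable model to absorb a whole Morley
sequence of conjugates of $e$, together with its canonical base.

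\end{document}
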